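# Rooted embeddings of all trees in locally dense graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Hong and Liu proved that if every nonempty vertex set $S$ of a graph meets more than $(k-1)|S|/2$ edges, then every $k$-edge spider embeds with its centre at any given vertex of degree at least $k$, with some exceptions. We extend this to every tree and every choice of root. The density becomes $(k+\lambda-1)|S|/2$, where $\lambda$ counts the leaves that do not lie on legs at the root. This is best possible whenever $k-\lambda$ is odd and $\lambda\ge1$. We also weaken the density hypothesis, determine the exceptions exactly, and prove a sharp version for forests with all roots prescribed.

## 1. Introduction

Graphs are finite and simple. A tree $T$ with root $r$ *embeds at* $u\in V(G)$ if $G$ contains a copy of $T$ in which $r$ is mapped to $u$.

A *leaf* of a rooted forest is a vertex without children. If $r$ has at least two neighbours in $T$, a *leg* is a component of $T-r$ that is a path joined to $r$ at one of its ends. If $r$ has only one neighbour, there are no legs. Put
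$$\lambda=\lambda(T,r)=\text{the number of leaves of }T\text{ that lie in no leg}.$$
Thus $\lambda=0$ exactly when $T$ is a spider with centre $r$.

Let $\rho(S)$ be the number of edges with at least one end in $S$. For an integer $K$, call $G$ *$K$-dense* if $\rho(S)>(K-1)|S|/2$ for every nonempty $S\subseteq V(G)$. Every graph of average degree greater than $K-1$ has a $K$-dense subgraph: take a minimal subgraph of average degree greater than $K-1$.

### Known results

The Erdős–Sós conjecture states that average degree greater than $k-1$ forces every $k$-edge tree. It was proved in 2026 by GPT-6 Astra; see [1, 3, 6, 7]. Riordan and Scott [6] determined the extremal graphs, and the method extends to digraphs and hypergraphs [3, 4, 6]. These proofs average over the position of the root and do not allow it to be prescribed.

For a prescribed root, the best result I know is the following.

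**Theorem (Fan, Hong and Liu [2, Theorem 3.2]).** *Let $G$ be connected and $k$-dense, let $d(u)\ge k$, and let $T$ be a $k$-edge spider rooted at its centre. Suppose $T$ does not embed at $u$. Then all legs have even order, and there are disjoint sets $X,Y$ with $|X|>|Y|=k/2$, $u\in X\cup Y$ and $N(x)=Y$ for all $x\in X$. Moreover $X\cup Y=V(G)$ unless all legs have order two.*

They note that this condition need not be sufficient for failure when all legs have order two. For general rooted trees I know only the greedy bound: a $(2k-1)$-dense graph has minimum degree at least $k$, so every $k$-edge tree embeds at every vertex.

### New results

Call $G$ *$(K,k)$-rich* if every nonempty set $S$ of vertices of degree less than $k$ contains a vertex $v$ with
$$2d(v)-|N(v)\cap S|\ge K.$$
The left side sums over $v\in S$ to $2\rho(S)$. Hence a $K$-dense graph is $(K,k)$-rich for every $k$. The converse fails: $K_{h,2h}$ is $(2h,k)$-rich for every $k$, but all its subgraphs have average degree at most $4h/3$.

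**Theorem 1.** *Let $T$ be a tree with $k\ge2$ edges, let $r$ be any vertex of $T$, and let $\lambda=\lambda(T,r)$. Let $G$ be $(k+\lambda)$-dense or, more generally, $(k+\lambda,k)$-rich. Let $u$ be a vertex of degree at least $k$. Then $T$ fails to embed at $u$ if and only if both of the following hold.*

1. *$T$ is a spider with centre $r$, and all its legs have even order.*
2. *There is a set $Y\ni u$ with $|Y|=k/2$ such that $N(z)=Y$ for all $z\in C\setminus Y$. Here $C=N(u)$ if all legs have order two, and otherwise $C$ is the vertex set of the component containing $u$.*

The case $\lambda=0$ contains the theorem of Fan, Hong and Liu, with a weaker hypothesis and a necessary and sufficient condition. For all other rooted trees there are no exceptions. In particular, for trees with $o(k)$ leaves, any root can be prescribed at $1+o(1)$ times the Erdős–Sós density.

**Theorem 2.** *Let $F$ be a rooted forest with $n$ vertices, $L$ leaves and roots $r_1,\dots,r_m$. Let $G$ be $(n+L-1)$-dense or, more generally, $(n+L-1,n-1)$-rich. Then for any distinct $u_1,\dots,u_m\in V(G)$ there is an embedding of $F$ in $G$ that maps each $r_i$ to $u_i$.*

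The terms $\lambda$ and $L$ are necessary.

**Proposition 3.**

*(a) For all $1\le\lambda<k$ with $k-\lambda$ odd, Theorem 1 is false for $(k+\lambda-1)$-dense graphs.*

*(b) Let $F$ be a rooted forest with at least one edge, in which all leaves have even depth and all vertices with at least two children have odd depth. Then Theorem 2 is false for $F$ in some $(n+L-2)$-dense graph.*

I do not claim that $k+\lambda$ is optimal for each individual tree.

The proofs use neither the theorem of [2] nor the Erdős–Sós theorem. They do borrow several ideas from [2]:

- the quantity $2d(v)-|N(v)\cap S|$ and its combination with Pósa rotations [5];
- the comparison of an unfinished leg with a leftover path from $u$, including the estimate in Step 2 of Section 4;
- the last step in identifying the exceptional graphs.

The main new ingredients are the growth rule of Section 3 and inequality (6), which replaces the exchange lemmas of [2].

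## 2. Weights

We write $x\sim y$ for adjacency, and $[A]$ for $1$ or $0$ according as $A$ is true or false. Given a linear order $<$ on $V(G)$, define
$$w_x(y)=\begin{cases}0&\text{if }y\not\sim x,\\ 1&\text{if }y\sim x\text{ and }y<x,\\ 2&\text{if }y\sim x\text{ and }y>x.\end{cases}$$
Put $w_x(S)=\sum_{y\in S}w_x(y)$ and $W(x)=w_x(V(G))$. Then $d(x)\le W(x)\le2d(x)$. We often identify a path with its vertex set.

**Lemma 4.** *If $G$ is $(K,k)$-rich, then $V(G)$ has an order in which every vertex $x$ of degree less than $k$ satisfies $W(x)\ge K$. Any given vertex of degree at least $k$ may be taken to be the largest.*

*Proof.* Put the vertices of degree at least $k$ in the highest positions, in any order. Fill the other positions from the top down. If $S$ is the set of unplaced vertices, place next a vertex $v\in S$ with $2d(v)-|N(v)\cap S|\ge K$. The left side equals $W(v)$. ∎

Call a sequence $a_1,\dots,a_n\in\{0,1,2\}$ *tame* if $a_i=2$ implies $a_{i-1}=0$ for all $i\ge2$. In a tame sequence, each non-initial $2$ is paired with its own non-final $0$. Hence
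$$a_1+\dots+a_n\le n+[a_1=2]-[a_n=0].\tag{1}$$

We also use the following decomposition. In a rooted forest with $L$ leaves, select one child of each non-leaf. The edges to the selected children partition the vertex set into $L$ *downward paths*, each ending at a leaf.

## 3. Growing a forest

Theorem 2 follows at once from Lemma 4 and the next lemma.

**Lemma 5.** *Let $F$ be as in Theorem 2. Let $G$ be ordered so that every vertex $x$ has $d(x)\ge n-1$ or $W(x)\ge n+L-1$. For any distinct $u_1,\dots,u_m$ there is an embedding $\varphi$ of $F$ with $\varphi(r_i)=u_i$ for all $i$, such that*
$$t'\text{ a child of }t,\quad x\notin\varphi(V(F)),\quad x\sim\varphi(t)\quad\Longrightarrow\quad\varphi(t')<x.\tag{2}$$

*Proof.* We embed one vertex at a time. An embedded vertex of $F$ is *open* if it has an unembedded child. An unused vertex of $G$ is *available* if it is one of the $u_i$ or is adjacent to the image of an open vertex. Repeat the following step while some vertex is available.

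> Let $z$ be the smallest available vertex. If $z=u_i$, put $\varphi(r_i)=z$. Otherwise, among the open vertices whose images are adjacent to $z$, take the one that was embedded first, and map one of its unembedded children to $z$.

When the process stops, all roots are embedded. If no vertex is open, then all of $F$ is embedded. In that case (2) holds, because $x$ was available when $t'$ was embedded.

Suppose instead that $t_0$ is still open, and put $x=\varphi(t_0)$. All neighbours of $x$ are used, so $d(x)\le n-2$. We obtain a contradiction by showing that $W(x)\le n+L-2$.

Put $f(t)=w_x(\varphi(t))$ for embedded $t$, and $f(t)=0$ otherwise. Then $W(x)=\sum_t f(t)$. Let $t_1$ be the last vertex embedded before $t_0$ whose image is larger than $x$. Partition the other vertices of $F$ into three sets:

- $A$ consists of the vertices embedded before $t_1$;
- $B$ consists of those embedded after $t_1$, up to and including $t_0$;
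- $D$ consists of those embedded after $t_0$ or never.

If $t_1$ does not exist, let $A=\emptyset$, let $B$ consist of all vertices embedded up to and including $t_0$, and ignore $t_1$ below. Along any downward path the classes occur in the order $A,\{t_1\},B,D$.

Whenever a vertex larger than $x$ is chosen while $x$ is unused, $x$ is unavailable. So every vertex that is open at that moment has $f=0$. This gives the first two of the following facts.

**(F1)** If a non-root $t\in A$ has $f(t)=2$, then its parent has $f=0$.

**(F2)** If $t\in A$ has a child outside $A$, then $f(t)=0$. Indeed, $t$ was open when $\varphi(t_1)$ was chosen.

**(F3)** We have $f\le1$ on $B$, and $f(t_0)=0$.

**(F4)** If $t$ and its parent both lie in $D$, then $f(t)=0$. Indeed, $t_0$ stays open from the moment it is embedded. So a neighbour of $x$ that is used afterwards is assigned either to a root or to a child of a vertex embedded no later than $t_0$.

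Partition $V(F)$ into $L$ downward paths, selecting an unembedded child at $t_0$. Let $P$ be one of these paths.

If $P\subseteq A$, then $f(P)\le|P|+1$ by (F1) and (1). Otherwise, (F1), (F2) and (1) give $f(P\cap A)\le|P\cap A|$. By (F3), $f(P\cap B)\le|P\cap B|$. By (F4), only the first vertex of $P\cap D$ can have $f>0$, so $f(P\cap D)\le|P\cap D|+1$. In all cases,
$$f(P)\le|P|+1+[t_1\in P].$$

For the path through $t_0$ this bound improves by $3$, since there $f(P\cap B)\le|P\cap B|-1$ and $f(P\cap D)=0\le|P\cap D|-1$. Summing over the paths gives
$$W(x)\le n+L+1-3=n+L-2.\qquad∎$$

## 4. Embedding the legs

Fix a vertex $u$. A *ray* is a path $y_1\dots y_n$ in $G-u$ with $n\ge1$ and $y_1\sim u$. Its *order* is $n$, the vertex $y_i$ has *position* $i$, and we put $y_0=u$.

**Lemma 6.** *Let $\ell_1\ge\dots\ge\ell_m\ge1$ have sum $k$, where $m\ge1$. Let $G$ be ordered with $u$ largest. Suppose that $d(u)\ge k$, that $W(z)\ge k$ for all $z\ne u$, and that $G$ has no disjoint rays of orders $\ell_1,\dots,\ell_m$. Then:*

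*(i) some neighbour $x$ of $u$ has $W(x)=k$;*

*(ii) if $m\ge2$, then all $\ell_i$ are even, and there is a set $Y\ni u$ with $|Y|=k/2$ such that $N(z)=Y$ for all $z\in N(u)\setminus Y$.*

*Proof.* We begin with a rotation estimate. Suppose a ray $y_1\dots y_n$ ends at $y=y_n$, and no ray on the same vertex set has a larger last vertex. If $y\sim y_{i-1}$ with $1\le i<n$, then $y_1\dots y_{i-1}y_ny_{n-1}\dots y_i$ is a ray, so $y_i<y$. Thus $w_y(y_0),\dots,w_y(y_{n-1})$ is tame, and (1) gives
$$w_y(\{u,y_1,\dots,y_n\})\le n+[y\sim u].\tag{3}$$

**Step 1: an unfinished leg.** Let $j$ be least such that there are no disjoint rays of orders $\ell_1,\dots,\ell_j$. Put $s=\ell_1+\dots+\ell_{j-1}$. A *system* is a sequence of disjoint rays of orders $\ell_1,\dots,\ell_{j-1}$; it is empty if $j=1$. Systems exist, and each misses a neighbour of $u$, since $s<k$.

Among all rays that are disjoint from some system, choose $Q=v_1\dots v_q$ with $q$ maximum and then with $v=v_q$ largest. By the choice of $j$,
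$$q<\ell_j\qquad\text{and}\qquad s+q+1\le k.$$
Let $Z=N(v)\setminus(Q\cup\{u\})$. By the maximality of $q$, *every system disjoint from $Q$ contains all of $Z$.* By (3),
$$W(v)\le q+[v\sim u]+2|Z|.\tag{4}$$

**Step 2: a leftover ray.** Let $\prec$ be the order obtained from $<$ by moving the vertices of $Z$ above all other vertices. Regard a system as the concatenation of its rays. Among the systems disjoint from $Q$, fix the lexicographically least with respect to $\prec$. Let $U$ be its vertex set, so $|U|=s$ and $Z\subseteq U$.

Since $s+q<d(u)$, some ray avoids $U\cup Q$. Choose such a ray $R$ with maximum order $p$, and then with its last vertex $x$ largest. Then $p\le q$, $x\notin Z$, and $N(x)\subseteq U\cup Q\cup R\cup\{u\}$.

Suppose $x\sim v_i$. Then $Rv_i\dots v_q$ is a ray, and so is $v_1\dots v_i$ followed by $R$ reversed. Both avoid $U$, so both have order at most $q$. Hence $p+1\le i\le q-p$. Also, $x$ has no two consecutive neighbours on $Q$, since otherwise it could be inserted into $Q$. Therefore $w_x(Q)\le\max\{0,q-2p+1\}$. Applying (3) to $R$, we obtain
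$$w_x(Q\cup R\cup\{u\})\le\max\{p,q-p+1\}+[x\sim u]\le q+[x\sim u].\tag{5}$$

**Step 3: the key inequality.** We claim that every ray $P=y_1\dots y_n$ of the fixed system satisfies
$$3w_x(P)+2|Z\cap P|\le4n.\tag{6}$$
Note that $n\ge\ell_j>q\ge p$. Replacing $P$ by any ray of order $n$ inside $P\cup R$ gives another system disjoint from $Q$. This has three consequences.

**(a)** If $1\le i\le n$ and $x\sim y_{i-1},y_i$, then $y_i\notin Z$ and $y_i<x$. Indeed, the ray $y_1\dots y_{i-1}xy_i\dots y_{n-1}$ shows that $y_i\prec x$, and $x\notin Z$.

**(b)** If $x\sim y_{i-1}$, and either $i=n$ or $x\sim y_{i+1}$, then $y_i\notin Z$. Indeed, $x$ can replace $y_i$.

**(c)** If $x\sim y_1$, the last $p$ vertices of $P$ lie outside $Z$. If $x\sim y_n$, the first $p$ do. Use the rays $Ry_1\dots y_{n-p}$ and $Ry_n\dots y_{p+1}$, respectively.

Give each $y\in P$ the *score* $3w_x(y)+2[y\in Z]-4$. We must show that the total score is at most $0$. Split $P$ into *blocks* (maximal intervals of neighbours of $x$) and *gaps* (maximal intervals of non-neighbours).

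The first vertex of a block scores at most $4$, and at most $2$ if it is outside $Z$. By (a), every other vertex of the block scores $-1$. So each block scores at most $4$.

A gap vertex scores at most $-2$, and scores $-4$ if it is outside $Z$. By (b), every gap that follows a block therefore scores at most $-4$.

*Case 1: $x\not\sim y_n$.* Every block is followed by a gap, so the total is at most $0$.

*Case 2: $x\sim y_n$ and $x\not\sim y_1$.* By (c), $y_1\notin Z$. So every block is preceded by a gap of score at most $-4$, and the total is at most $0$. Equality requires each block to be a single vertex of $Z$ of weight $2$.

*Case 3: $x\sim y_1$ and $x\sim y_n$.* There are $b\ge1$ blocks and $b-1$ gaps, and each gap scores at most $-4$.

If $x\sim u$, then $y_1$ scores $-1$ by (a). The first block then has negative score, so the total is strictly negative.

If $x\not\sim u$, then $p\ge2$ and $n\ge3$. By (c), $y_1,y_{n-1},y_n\notin Z$. For $b=1$ the total is at most $2-(n-1)\le0$. For $b\ge2$ the first block scores at most $2$. So does the last block, since it either starts outside $Z$ or has at least three vertices. The total is at most $2+2+4(b-2)-4(b-1)=0$.

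This proves (6).

**Step 4: equality.** Sum (6) over the system, and use (4) and (5):
$$\begin{aligned}4k&\le3W(x)+W(v)\\&\le4q+3[x\sim u]+[v\sim u]+3w_x(U)+2|Z|\\&\le4(q+1+s)\le4k.\end{aligned}$$
Equality holds throughout. In particular $x\sim u$ and $W(x)=k$, which proves (i). We also have $j=m$, $q=\ell_m-1$, equality in (5), equality in (6) for every ray, and $w_x(U)=k-q-1=s$.

Now let $m\ge2$, so that the system is nonempty. Let $P=y_1\dots y_n$ be one of its rays. By (a) and $x\sim u$, the sequence $w_x(y_1),\dots,w_x(y_n)$ is tame and does not start with $2$. Hence $w_x(P)\le n-[x\not\sim y_n]$. Since $w_x(U)=s$, every such $P$ has $w_x(P)=n$ and $x\sim y_n$.

Case 3 would give strict inequality in (6), so we have equality in Case 2. Thus $x$ has exactly $n/2$ neighbours on $P$. They lie in $Z\cap\{y_2,\dots,y_n\}$ and no two are consecutive. So $n$ is even and they are $y_2,y_4,\dots,y_n$. Since $y_2\in Z$, (c) forces $p=1$.

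Equality in (5) now gives $w_x(Q)=q-1$. So $x$ has at least $(q-1)/2$ neighbours among $v_2,\dots,v_{q-1}$, no two consecutive. Hence $q$ is odd and these neighbours are $v_2,v_4,\dots,v_{q-1}$.

Thus all $\ell_i$ are even. The set $Y:=N(x)$ consists of $u$ and the even-position vertices of the system and of $Q$, so $|Y|=k/2$.

**Step 5: the other neighbours of $u$.** Every vertex has degree at least $k/2$. So $N(z)\subseteq Y$ implies $N(z)=Y$.

Let $X_0$ be the set of odd-position vertices of the system and of $Q$. A *near-copy* is a family of disjoint rays of orders $\ell_1,\dots,\ell_m$, except that one ray is short by one vertex, whose odd-position vertices form $X_0$ and whose even-position vertices form $Y\setminus\{u\}$. The system together with $Q$ is a near-copy.

In any near-copy, the last vertex $e$ of the short ray has $N(e)=Y$. To see this, suppose $z\in N(e)\setminus Y$. If $z\notin X_0$, append $z$ to the short ray. If $z\in X_0$, then its predecessor (possibly $u$) and its successor lie in $Y=N(x)$; replace $z$ by $x$, and then append $z$ to the short ray. Either way we obtain disjoint rays of orders $\ell_1,\dots,\ell_m$, a contradiction.

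Since $N(e)=Y$, two operations turn near-copies into near-copies.

- We can move the last vertex of any other ray to the end of the short ray. This makes that other ray short.
- If the short ray is $y_1\dots y_a$ and $i$ is odd, we can replace it by $y_1\dots y_{i-1}y_ay_{a-1}\dots y_i$.

So every vertex of $X_0$ ends the short ray of some near-copy, and therefore has neighbourhood $Y$.

Finally, let $z\in N(u)\setminus(X_0\cup Y)$. By what we just proved, $z$ has no neighbour in $X_0$. Since $p=1$, it has no neighbour outside $U\cup Q\cup\{u\}=X_0\cup Y$. So $N(z)=Y$, which proves (ii). ∎

## 5. Proof of Theorem 1

Order $G$ by Lemma 4, with $u$ largest. Every vertex $x$ has $d(x)\ge k$ or $W(x)\ge k+\lambda$.

**The case $\lambda\ge1$.** Let $T'$ be obtained from $T$ by deleting all legs. Suppose the legs have $s$ vertices in total. Then $T'$ has $k'=k-s\ge1$ edges and $\lambda$ leaves. Lemma 5, with $n=k'+1$ and $L=\lambda$, gives an embedding $\varphi$ of $T'$ at $u$ satisfying (2). If $s=0$, we are done.

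Otherwise let $G'=G-\varphi(V(T'-r))$, with the inherited order, and let $W'$ denote weights in $G'$. Then $d_{G'}(u)\ge s$. We claim that
$$W'(x)\ge s+[x\sim u]\qquad\text{for all }x\in V(G')\setminus\{u\}.\tag{7}$$
If $d_G(x)\ge k$, this holds because $d_{G'}(x)\ge s$ and $u$ is largest.

Suppose instead that $W(x)\ge k+\lambda$. Partition $T'-r$ into $\lambda$ downward paths. By (2), the sequence of $w_x$-values along the image of each path is tame. At least one path starts at a child of $r$. If $x\sim u$, then (2) shows that the sequence for this path does not start with $2$. By (1), the deleted vertices have total $w_x$-weight at most $k'+\lambda-[x\sim u]$. This proves (7).

Apply Lemma 6 to $G'$, with $s$ in place of $k$ and the leg orders as the $\ell_i$. By (7), conclusion (i) is impossible. So $G'$ has disjoint rays of the required orders, and they complete the embedding of $T$.

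**The case $\lambda=0$.** Now $T$ is a spider with legs of orders $\ell_1\ge\dots\ge\ell_m$, where $m\ge2$. Every vertex has $W(x)\ge k$, and hence degree at least $k/2$.

Suppose $T$ does not embed at $u$. By Lemma 6(ii), all legs have even order, and there is a set $Y\ni u$ of size $k/2$ such that every vertex of $X=N(u)\setminus Y$ has neighbourhood $Y$. Note that $|X|\ge k/2+1$. If $\ell_1=2$, this is condition 2.

Let $\ell_1\ge4$. We show that the component of $u$ has vertex set $X\cup Y$. Otherwise there is an edge $yz$ with $y\in Y\setminus\{u\}$ and $z\notin X\cup Y$. The vertex $z$ has at least $k/2$ neighbours, none of them in $X\cup\{u\}$. So it has a neighbour $z'\notin X\cup Y$.

The complete bipartite graph between $X$ and $Y\setminus\{u\}$ contains disjoint rays of orders $\ell_1-2,\ell_2,\dots,\ell_m$, with the first ending at $y$. Appending $z,z'$ to the first ray embeds $T$ at $u$, a contradiction. So condition 2 holds.

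Conversely, suppose conditions 1 and 2 hold. The forest $T-r$ has a perfect matching with $k/2$ edges. By condition 2, in any embedding at $u$ the image of each matching edge meets $Y\setminus\{u\}$. This set has only $k/2-1$ vertices, so no such embedding exists. ∎

Theorem 1 also covers many non-spiders at exactly the density used in [2].

**Corollary 7.** *Let $T$ have $k\ge2$ edges and $\lambda(T,r)\ge1$, and suppose $r$ is adjacent to at least $\lambda(T,r)$ leaves. Then $T$ embeds at every vertex $u$ of degree at least $k$ in every $k$-dense graph.*

*Proof.* Delete $\lambda$ leaves adjacent to $r$. The remaining tree has $k-\lambda$ edges and the same value of $\lambda$, so it embeds at $u$ by Theorem 1. Since $d(u)\ge k$, the deleted leaves can be restored. ∎

## 6. Sharpness

*Proof of Proposition 3.* Let $h\ge1$ and $N\ge4h^2$. Then $K_{h,N}$ is $2h$-dense. To see this, give a share $1/(4h)$ of each edge to its end in the part of size $h$, and give the rest to its other end. Every vertex receives at least $h-1/4$. So $\rho(S)>(2h-1)|S|/2$ for every nonempty $S$.

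If all roots of a forest are mapped into the part of size $h$, then so are all its vertices of even depth.

(a) Let $T$ be a path with $k-\lambda$ edges starting at $r$, with $\lambda$ leaves attached to its other end. Then $\lambda(T,r)=\lambda$. Since $k-\lambda$ is odd, $T$ has $(k+\lambda+1)/2$ vertices of even depth. Take $h=(k+\lambda-1)/2$. Then $K_{h,N}$ is $(k+\lambda-1)$-dense, and each vertex in the part of size $h$ has degree $N\ge k$. But $T$ embeds at none of these vertices.

(b) Partition $F$ into $L$ downward paths. Each starts at a root or at a child of a vertex with at least two children, and each ends at a leaf. So each path starts and ends at even depth, and $F$ has $(n+L)/2$ vertices of even depth. Take $h=(n+L)/2-1$. Since $F$ has an edge, some leaf is not a root, so there are at most $h$ roots. Prescribe their images in the part of size $h$. No embedding extends this choice, although $K_{h,N}$ is $(n+L-2)$-dense. ∎

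For $\lambda\ge2$, example (a) remains valid after adding any number of two-vertex legs at $r$, since each adds $2$ to $k$ and $1$ to the number of even-depth vertices. So the term $\lambda$ is needed even if, as in [2], the root is required to have maximum degree in $T$.

## References

1. T. Adamczewski and T. F. Bloom, *FrontierMath Erdős*, arXiv:2609.25050.
2. G. Fan, Y. Hong and Q. Liu, *Rooted spider embeddings and the Erdős–Sós conjecture*, arXiv:1804.06567v3.
3. B. Frederickson, *Erdős–Sós via random cyclic orderings*, arXiv:2609.21159.
4. D. Mubayi and J. Verstraete, *Kalai's conjecture for tight trees*, arXiv:2609.08012.
5. L. Pósa, *Hamiltonian circuits in random graphs*, Discrete Math. 14 (1976), 359–364.
6. O. Riordan and A. Scott, *A short proof of the Erdős–Sós conjecture*, arXiv:2609.15893.
7. D. R. Wood, *The Erdős–Sós theorem*, arXiv:2609.17877.
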